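\documentclass[fontsize=12pt,parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\FF{\mathscr F}
\def\V{\mathcal V}
\def\HH{\mathcal H}
\def\dd{\mathrm d}
\def\eps{\varepsilon}
\def\1{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}

\title{Point attractors and set attractors of chaotic stochastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}\noindent
The set attractor of a random dynamical system contains the support of the
sample measure, and in general it is larger. We show that the two sets coincide
for stochastic differential equations on $\R^d$ with non-degenerate additive
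noise which satisfy a bracket condition and whose Lyapunov exponents obey
$\lambda_1+\dots+\lambda_{d-1}>0$. For these equations every weak point
attractor is a pullback attractor for all bounded sets. The result applies to
the Lorenz~96 system and to Galerkin truncations of the two-dimensional
Navier--Stokes equations at small viscosity. Examples show that neither
hypothesis can be omitted.
\end{abstract}

\section{Introduction}
A dissipative differential equation on $\R^d$ has two natural attractors. The
\emph{set attractor} attracts all bounded sets. The \emph{minimal point
attractor} only has to attract individual points, and it is often much smaller.
For $\dot z=(1+i)z-|z|^2z$ the former is the closed unit disc, while the latter
consists of the unit circle and the origin.

Both notions carry over to random dynamical systems, each in an almost sure
(pullback) version and in a version in probability (weak). The resulting
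objects differ in general \cite{crauel01,scheutzow02,CS}, and they play
different roles. The existence theory produces the pullback set attractor
\cite{CF94}. The minimal weak point attractor of a mixing system is the support
of the sample measure \cite{KS}, which is what one sees when a cloud of initial
values is evolved numerically \cite{CSG}. This leads to the following problem.
For a stochastic differential equation (SDE) with non-degenerate noise, is the
support of the sample measure the whole set attractor, or does the attractor
have further parts which are invisible to typical solutions?

Equality is known when the set attractor collapses to one point. This happens
for scalar equations \cite{CF98} and, under additional conditions, when the top
Lyapunov exponent is negative \cite{FGS}. When that exponent is positive, the
sample measure itself is well understood on compact manifolds: Ledrappier and
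Young proved that it is an SRB measure \cite{LY1} and computed its dimension
\cite{LY2} (see \cite{LZ} for recent work on SRB measures of SDEs). These
results describe almost every orbit. The set attractor also contains
exceptional orbits, which may be chosen with knowledge of the noise and can
behave very differently; they can even prevent the existence of a set attractor
\cite{CES}. We know of no chaotic SDE on $\R^d$ for which the problem has been
decided.

The aim of this paper is to solve it for equations with additive noise whose
Lyapunov dimension exceeds $d-1$, under a bracket condition which is automatic
in the plane. We prove that the support of the sample measure, as soon as it is
compact, pullback attracts every bounded set (Theorem~\ref{main}). So the four
kinds of attractor are one and the same, and existence of the weakest implies
existence of the strongest. This covers the weakly damped Lorenz~96 and
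Galerkin--Navier--Stokes systems shown to be chaotic in \cite{BBPS,BPS}, with
all modes forced. For an arbitrary positive top exponent we prove less: the
support weakly attracts all compact sets whose box dimension is below the
Lyapunov dimension (Theorem~\ref{small}).

Our argument resembles a construction of Crauel and Scheutzow \cite{CS}. They do not
build a minimal weak attractor from $\Omega$-limit sets. For each member $U$ of
a countable family of sets they take the largest event, modulo null sets, on
which the images of the attracted set asymptotically avoid $U$, and they recover
the attractor from these events. Comparing two attractors then amounts to
comparing two events for one deterministic $U$ at a time, and no exceptional
orbit has to be followed. We show that the avoidance event for points is decided
by a martingale, which is a function of the preimage of $U$ under the flow. On
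that event the preimage must become so thin that a set of large dimension can
miss it. If $U$ is connected and unbounded, its preimage can be that thin only
by leaving every bounded set.

The hitting estimate behind this argument uses the second moment method of
Kahane and Mattila for intersections of fractals \cite{kahane,mattila}. It
needs the lower bound in the dimension formula of \cite{LY2} on a non-compact
state space. We prove that bound in the last section, using Falconer's singular
value function \cite{falconer}.

\section{Notation and Preliminaries}
Let $d\ge2$, let $b:\R^d\to\R^d$ be smooth, and let $\sigma$ be an invertible
$d\times d$ matrix. We consider
\begin{equation}\label{sde}
 \dd X(t)=b(X(t))\,\dd t+\sigma\,\dd W(t)
\end{equation}
on the two-sided Wiener space $(\Omega,\FF,\P)$ with shifts $\vartheta_t$. Let
$\FF_t$ be generated by the path on $[-t,0]$. For continuous $\omega$ we denote
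by $\varphi(t,\omega)x$ the solution at time $t$ of
$X(t)=x+\int_0^tb(X(u))\,\dd u+\sigma\omega(t)$. It is defined and smooth on an
open set of pairs $(\omega,x)\in C_0([0,t],\R^d)\times\R^d$. We abbreviate
$f=f_\omega=\varphi(1,\omega)$. The closed ball of radius $R$ about $0$ is
$B_R$, and $|E|$ is the Lebesgue measure of $E$. The Hausdorff content
$\HH^k_\infty(E)$ is the infimum of $\sum_i(\operatorname{diam}E_i)^k$ over all
countable covers of $E$.

Let $\mathfrak n$ be the smallest linear space of matrices which contains all
$\partial_kDb(x)$ and is invariant under all the maps $N\mapsto[Db(x),N]$,
$x\in\R^d$. Unless stated otherwise we assume the following.
\begin{enumerate}[({A}1)]
\item Almost surely, $\varphi(t,\omega)x$ exists for all $t\ge0$ and all $x$.
\item There is an invariant probability measure $\rho$, and
 $\int\ell\,\dd\rho<\infty$, where
 $\ell(x):=1+\sup_{|y-x|\le1}(\|Db(y)\|+\|D^2b(y)\|)$.
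\item $\mathfrak n v=\R^d$ for every $v\ne0$.
\end{enumerate}

\begin{rems}\label{rems}
(i) Applying (A1) at rational initial times gives an invariant set of full
measure on which $\varphi$ is a random dynamical system. Each
$\varphi(t,\omega)$ is a diffeomorphism onto an open subset of $\R^d$, and
$(t,x)\mapsto\varphi(t,\vartheta_{-t}\omega)x$ is continuous.

(ii) By ellipticity, the transition probabilities have continuous positive
densities. The measure $\rho$ is equivalent to Lebesgue measure and is ergodic
for every time step.

(iii) The space $\mathfrak n$ is also invariant under brackets with
$\partial_kDb(x)$. So (A3) holds if the Lie algebra generated by these matrices
contains $\mathfrak{sl}_d(\R)$.
\end{rems}

Let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents with respect to
$\rho$. Let $\gamma$ be the concave function on $[0,d]$ with $\gamma(0)=0$ and
slope $\lambda_k$ on $[k-1,k]$. The \emph{Lyapunov dimension} is
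\[
 d_L:=\sup\{s\in[0,d]:\gamma(s)>0\},\qquad\sup\emptyset:=0 .
\]
Thus $d_L>1$ if $\lambda_1>0$, and $d_L>d-1$ if
$\lambda_1+\dots+\lambda_{d-1}>0$.

\begin{defn}
A compact random set $A$ with $\varphi(t,\omega)A(\omega)=A(\vartheta_t\omega)$
a.s.\ for every $t\ge0$ is a \emph{pullback attractor} for a family
$\mathcal B$ of subsets of $\R^d$ if, for every $B\in\mathcal B$,
\[
 \lim_{t\to\infty}\ \sup_{x\in B}\
 \operatorname{dist}\bigl(\varphi(t,\vartheta_{-t}\omega)x,A(\omega)\bigr)=0
 \quad\text{a.s.}
\]
It is a \emph{weak attractor} if the limit holds in probability. We speak of a
\emph{point attractor} if $\mathcal B$ consists of the singletons, and of a
\emph{set attractor} if it consists of the bounded sets.
\end{defn}

The image measures $\mu^t_\omega:=\varphi(t,\vartheta_{-t}\omega)\rho$ form a
martingale. Their almost sure weak limit $\mu_\omega$ is the \emph{sample
measure} \cite{lejan,arnold}. It is $\FF_\infty$-measurable and satisfies
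$\E\mu_\omega=\rho$ and $\varphi(t,\omega)\mu_\omega=\mu_{\vartheta_t\omega}$
a.s. Its support is denoted by $S(\omega)$. If $S$ is almost surely compact,
then $\varphi(t,\omega)S(\omega)=S(\vartheta_t\omega)$ a.s.

For $B\subset\R^d$ and an open set $U$ we define, following
\cite[Section~4]{CS}, the class of \emph{avoidance events}
\[
 \V_B(U):=\Bigl\{V\in\FF:\lim_{t\to\infty}
 \P\bigl(V\cap\{\varphi(t,\vartheta_{-t}\omega)B\cap U\ne\emptyset\}\bigr)=0\Bigr\}.
\]
The candidate for the largest such event is
$V(U):=\{\mu_\omega(U)=0\}=\{S\cap U=\emptyset\}$. We also put
\[
 h(U):=\P\bigl(\mu_\omega(U)>0\bigr),\qquad
 U_t(\omega):=\varphi(t,\vartheta_{-t}\omega)^{-1}(U).
\]

\begin{lemma}\label{avoid}
Let $U$ be open.
\begin{enumerate}[(i)]
\item If $V\in\V_{\{x\}}(U)$ for every $x$, then $V\subset V(U)$ up to a null
 set. Consequently every weak point attractor contains $S$ a.s.
\item $\P(V(U)^c\mid\FF_t)=h(U_t)$ a.s. In particular
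 $h(U)=\E\,h(f^{-1}(U))$, and $h(U_t)\to\1_{V(U)^c}$ in probability and almost
 surely along the rationals.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By dominated convergence $\E[\1_V\mu^t_\omega(U)]\to0$. Since $U$ is open,
Fatou's lemma gives $\E[\1_V\mu_\omega(U)]=0$. If $A$ is a weak point attractor,
apply this to $V=\{A\cap\overline U=\emptyset\}$ for all rational balls $U$.

(ii) We have $\mu_\omega(U)=\mu_{\vartheta_{-t}\omega}(U_t(\omega))$. Here $U_t$
is determined by $\FF_t$, while $\mu_{\vartheta_{-t}\omega}$ is independent of
$\FF_t$. The convergence is L\'evy's zero-one law, because
$V(U)\in\FF_\infty$.
\end{proof}

The next result is proved in Section~\ref{dimension}, using only
Lemma~\ref{density} from the intervening sections.

\begin{prop}\label{dim}
Let $0\le s<d_L$. Almost surely, $\int|x-y|^{-s}\mu_\omega(\dd y)<\infty$ for
$\mu_\omega$-almost every $x$. In particular $\dim_HS\ge d_L$ a.s.
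\end{prop}

\section{Equality of the point attractor and the set attractor}

\begin{thm}\label{main}
Assume (A1)--(A3) and $\lambda_1+\dots+\lambda_{d-1}>0$.
\begin{enumerate}[(i)]
\item The following are equivalent: (a) $S$ is almost surely compact;
 (b) there is a weak point attractor; (c) there is a pullback set attractor.
\item In this case $S$ is the pullback set attractor, and every weak point
 attractor equals $S$ a.s. Moreover, almost surely, $S$ has Lebesgue measure
 zero and connected complement.
\end{enumerate}
\end{thm}

By (ii), $S$ is then the only weak attractor, and the only pullback attractor,
for every family of bounded sets which contains the singletons.

We prepare the proof with three lemmas on the map $f$ and a hitting estimate.
None of these uses the condition on the exponents. Since $\sigma$ is invertible,
every continuous path $x(\cdot)$ solves \eqref{sde} for the driving path
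$\omega(t)=\sigma^{-1}\bigl(x(t)-x(0)-\int_0^tb(x(u))\,\dd u\bigr)$.

\begin{lemma}\label{steer}
Let $G$ be open and non-empty and let $y\in\R^d$. There are an open ball
$G_y\ni y$, a constant $L$, and an event of positive probability on which
$G_y\subset f(G)$ and $f$ is $L$-Lipschitz on $f^{-1}(G_y)$.
\end{lemma}

\begin{proof}
Choose $x\in G$ and a driving path with $f_\omega(x)=y$. By the inverse function
theorem the assertion holds on a neighbourhood of this path, and Wiener measure
has full support.
\end{proof}

\begin{lemma}\label{subm}
There are $x_*$ and $\omega_*\in C_0([0,1],\R^d)$ such that, for every $v\ne0$,
the derivative of $\omega\mapsto(f_\omega(x_*),Df_\omega(x_*)v)$ at $\omega_*$
maps onto $\R^{2d}$.
\end{lemma}

\begin{proof}
For a continuous path $x:[0,\tau]\to\R^d$ let $\dot M_t=Db(x(t))M_t$, $M_0=I$,
and consider the span of the matrices $M_t^{-1}\partial_kDb(x(t))M_t$,
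$t\le\tau$, $k\le d$. Among all paths with $\tau<1$ choose one for which this
span, $\mathfrak m$, has maximal dimension. Short continuations of the path do
not enlarge $\mathfrak m$. Continue it by resting at $y_1,\dots,y_j$ for small
times $t_1,\dots,t_j\ge0$ and ending at $y$, and let the travel times between
these points tend to zero. This shows that
\[
 N^{-1}\partial_kDb(y)N\in M_\tau\mathfrak mM_\tau^{-1},\qquad
 N=e^{t_jDb(y_j)}\cdots e^{t_1Db(y_1)} .
\]
Differentiating in $t_1,\dots,t_j$ at $0$ gives
$\mathfrak n\subset M_\tau\mathfrak mM_\tau^{-1}$. By (A3),
$\mathfrak mv=\R^d$ for all $v\ne0$.

Extend the path to $[0,1]$, put $x_*=x(0)$, and let $\omega_*$ be its driving
path. For continuous $\xi$ with $\xi(0)=0$, the driving path of $x+\eps\xi$
depends smoothly on $\eps$. The resulting derivative of $(f(x_*),Df(x_*)v)$ at
$\eps=0$ is
\[
 \Bigl(\xi(1),\ M_1\int_0^1\sum_k\xi_k(t)\,
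 M_t^{-1}\partial_kDb(x(t))M_t\,v\,\dd t\Bigr).
\]
The first component is arbitrary. Among those $\xi$ with $\xi(1)=0$ the
integrals fill a space containing $\mathfrak mv=\R^d$.
\end{proof}

\begin{lemma}\label{density}
There are open balls $O$ and $O'$, an event $\mathcal N$ determined by
$\omega|_{[0,1]}$, and constants $c,C>0$ with the following properties.
\begin{enumerate}[(i)]
\item On $\mathcal N$ we have $|f|\le C$ and $\|Df\|\le C$ throughout $O$.
\item For $x,x'\in O$, $|v|=1$ and Borel sets $E\subset\R^{2d}$,
 \[
  \P\bigl(\mathcal N\cap\{F\in E\}\bigr)\le C|E|,\quad\text{where}\quad
  F:=\Bigl(f(x),\int_0^1Df\bigl(x+u(x'-x)\bigr)v\,\dd u\Bigr).
 \]
\item $\P(\mathcal N\cap\{f(x)\in E\})\ge c|E|$ for $x\in O$ and Borel sets
 $E\subset O'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Smooth paths are dense and the unit sphere is compact. So Lemma~\ref{subm}
yields smooth paths $g_1,\dots,g_n$, orthonormal in the Cameron--Martin space,
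such that the derivative in that lemma, restricted to their span, is a
surjection $A_v:\R^n\to\R^{2d}$ for every unit vector $v$. Choose $\eta>0$ such
that all $2d$ singular values of every $A_v$ are at least $2\eta$. Write
\[
 \omega=\omega'+\sum_i\zeta_ig_i,\qquad
 \zeta_i:=\int_0^1\dot g_i\cdot\dd\omega .
\]
Then $\zeta$ and $\omega'$ are continuous functions of $\omega$, and $\zeta$ is
standard normal and independent of $\omega'$. Put
\[
 \mathcal N:=\{|\zeta-\zeta_*|<\delta,\ \|\omega'-\omega'_*\|_\infty<\delta'\},
\]
and let $O$ be centred at $x_*$. If $\delta$, $\delta'$ and $O$ are small, then
(i) holds, and $\|D_\zeta F-A_v\|\le\eta$ on $\mathcal N$ for all $x,x',v$.

Fix $\omega'$ and slice the ball $|\zeta-\zeta_*|<\delta$ parallel to
$(\ker A_v)^\perp$. The slices are convex, so on each of them $F$ multiplies
distances by at least $\eta$. Hence the preimage of $E$ has $2d$-dimensional
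measure at most $\eta^{-2d}|E|$ in each slice. This gives (ii).

Let $A^0$ be the first component of $A_v$, which does not depend on $v$, and let
$\Pi=(\ker A^0)^\perp$. For $\zeta^\perp\in\ker A^0$ with
$|\zeta^\perp|<\delta''\le\delta/2$, consider $f(x)$ as a function of $p\in\Pi$,
$|p|<\delta/2$, where $\zeta=\zeta_*+\zeta^\perp+p$. This map is a local
diffeomorphism, is uniformly Lipschitz, and multiplies distances by at least
$\eta$. So its image contains the ball of radius $\eta\delta/2$ about its value
at $p=0$. If $\delta'$, $\delta''$ and $O$ are small in relation to $\delta$,
the image therefore contains the ball $O'$ of radius $\eta\delta/4$ about
$f_{\omega_*}(x_*)$. The preimage of $E\subset O'$ then has measure at least a
constant times $|E|$. Integrating over $\zeta^\perp$ and $\omega'$ gives (iii).
\end{proof}

\begin{prop}\label{hit}
Let $d-d_L<k\le d$. For all $R,\beta>0$ there is $\delta>0$ such that every open
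set $U$ with $\HH^k_\infty(U\cap B_R)\ge\beta$ satisfies $h(U)\ge\delta$.
\end{prop}

\begin{proof}
\emph{Step 1:} The assertion holds with $O'$ in place of $B_R$.

Put $s=d-k$. By Proposition~\ref{dim} and $\E\mu_\omega(O)>0$, there is $K$ such
that, with probability $p>0$, the set
$\{x\in O:\int|x-y|^{-s}\mu_\omega(\dd y)\le K\}$ has $\mu_\omega$-measure at
least $1/K$. On this event let $m$ be the normalized restriction of $\mu_\omega$
to that set. Then $\iint|x-x'|^{-s}m(\dd x)m(\dd x')\le K^2$. We condition on
the past, which fixes $m$ and leaves the law of $(f,\1_{\mathcal N})$ unchanged.
Below, the constants $c_i$ and $C_i$ do not depend on $U$, $m$ or $\eps$.

By Frostman's lemma \cite[Theorem~8.8]{mattila} there is a probability measure
$\nu$, compactly supported in $U\cap O'$, which gives mass at most $C_1r^k$ to
every ball of radius $r$. Let $\eps$ be smaller than the distance from its
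support to the complement of $U\cap O'$, and define
\[
 Z:=\eps^{-d}\,\1_{\mathcal N}\iint\1\{|f(x)-y|<\eps\}\,m(\dd x)\,\nu(\dd y).
\]
Lemma~\ref{density}(iii) gives $\E Z\ge c_1>0$.

For the second moment let $x,x'\in O$ and $r=|x-x'|$. By Lemma~\ref{density}(i)
and (ii), the law of $f(x)$ on $\mathcal N$ has a bounded density. If $r>0$,
taking $v=(x'-x)/r$ shows that the law of $(f(x),f(x'))$ on $\mathcal N$ has
density at most $Cr^{-d}$. Also $|f(x)-f(x')|\le Cr$ on $\mathcal N$. Hence
\[
 \P\bigl(\mathcal N,\ |f(x)-y|<\eps,\ |f(x')-y'|<\eps\bigr)
 \le C_2\,\eps^{2d}(r\vee\eps)^{-d}\,\1\{|y-y'|\le Cr+2\eps\}.
\]
The indicator has $\nu\otimes\nu$-integral at most $C_3(r\vee\eps)^k$. Therefore
\[
 \E Z^2\le C_4\iint|x-x'|^{-s}m(\dd x)m(\dd x')\le C_4K^2 .
\]
If $Z>0$, then $m(f^{-1}(U))>0$, and so $\mu_{\vartheta_1\omega}(U)>0$. The
Cauchy--Schwarz inequality yields $h(U)\ge pc_1^2/(C_4K^2)$.

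\emph{Step 2:} Cover $B_R$ by finitely many, say $n$, of the balls $G_y$ which
Lemma~\ref{steer} provides for $G=O'$. One of them satisfies
$\HH^k_\infty(U\cap G_y)\ge\beta/n$. On the corresponding event,
$\HH^k_\infty(f^{-1}(U)\cap O')\ge L^{-k}\beta/n$. Now apply Step~1 and
$h(U)=\E\,h(f^{-1}(U))$.
\end{proof}

We can now compare the avoidance events of points and of bounded sets. No
attractor is assumed to exist at this stage.

\begin{prop}\label{escape}
Let $d_L>d-1$, and let $U$ be open, connected and unbounded. Almost surely on
$V(U)$, for every $R$ we have
$\varphi(t,\vartheta_{-t}\omega)B_R\cap U=\emptyset$ for all sufficiently large
$t$.
\end{prop}

\begin{proof}
Write $g=\varphi(t,\vartheta_{-t}\omega)$, and suppose that $g(x)\in U$ for some
$x\in B_R$. Join $g(x)$ within $U$ to a point outside the compact set
$g(B_{R+1})$. Stop this path when it first leaves the image of the interior of
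$B_{R+1}$, which is an open set. The preimage of the stopped path runs within
$U_t\cap B_{R+1}$ from $x$ to $\partial B_{R+1}$. So
$\HH^1_\infty(U_t\cap B_{R+1})\ge1$, and Proposition~\ref{hit} with $k=1$ gives
$h(U_t)\ge\delta$, where $\delta>0$ depends only on $R$.

By Lemma~\ref{avoid}(ii), almost surely on $V(U)$ this fails for all large
rational $t$. The set of those $t$ for which
$\varphi(t,\vartheta_{-t}\omega)B_R$ meets $U$ is open, so it is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (c) implies (b), and (b) implies (a) by Lemma~\ref{avoid}(i). Assume
(a). For a compact set $K$ let $\hat K$ be the complement of the unbounded
component of $\R^d\setminus K$. Let $\mathcal U$ be the countable family of sets
$\R^d\setminus\hat K$, where $K$ is a finite union of closed rational balls.

\emph{Step 1:} $\hat S$ pullback attracts every bounded set.

Choose such unions $K_n\supset S(\omega)$ which decrease to $S(\omega)$. A point
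outside $\hat S(\omega)$ is joined to infinity by a path at positive distance
from $S(\omega)$. So the compact sets $\hat K_n$ decrease to $\hat S(\omega)$.
This shows that
\[
 \hat S(\omega)=\bigcap\bigl\{\R^d\setminus U:\ U\in\mathcal U,\
 \omega\in V(U)\bigr\},
\]
and in particular $\hat S$ is a compact random set which depends only on the
past. It also shows that every neighbourhood of $\hat S(\omega)$ contains one of
the sets in this intersection. Apply Proposition~\ref{escape} to all
$U\in\mathcal U$ simultaneously.

\emph{Step 2:} $\hat S$ has Lebesgue measure zero, and $\hat S=S$.

By Alexander duality, homeomorphic compact subsets of $\R^d$ have the same
number of complementary components. So $f(\hat S(\omega))$ has connected
complement. It contains $S(\vartheta_1\omega)$, and hence it contains
$\hat S(\vartheta_1\omega)$. Put $q(x):=\P(x\in\hat S)$. Since $f$ is
independent of the past,
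\begin{equation}\label{sub}
 q(x)\le\E\bigl[q(f^{-1}(x))\,\1\{x\in f(\R^d)\}\bigr].
\end{equation}
The function $q$ is upper semicontinuous and vanishes at infinity, because
$\hat S$ is compact. If $q\not\equiv0$, it attains its maximum on a non-empty
compact set $K$. For $x\in K$, Lemma~\ref{steer} shows that with positive
probability $f^{-1}(x)$ exists and lies outside $K$. This contradicts
\eqref{sub}. So $q\equiv0$, and $|\hat S|=0$ a.s.\ by Fubini's theorem. The set
$\hat S\setminus S$ is open, and therefore empty.

\emph{Step 3:} By Steps 1 and 2 the invariant set $S$ is a pullback set
attractor. It remains to show that a weak point attractor $A$ is contained in
$S$; we use the argument of \cite{crauel99}. Given $\eps>0$, choose $R$ with
$\P(A\subset B_R)\ge1-\eps$. For each $t$, invariance gives
$A(\omega)\subset\varphi(t,\vartheta_{-t}\omega)B_R$ with probability at least
$1-\eps$. Letting $t\to\infty$ we obtain $\P(A\subset S)\ge1-\eps$.
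\end{proof}

\section{Weak attraction of sets of small dimension}
For smaller $d_L$ the same comparison of avoidance events works for thinner
initial sets. Attractors for families defined by a bound on the dimension were
introduced by Scheutzow and Wilke Berenguer \cite{SW}, who use Hausdorff
dimension and show that the attractor may depend on the bound.

\begin{thm}\label{small}
Assume (A1)--(A3) and $\lambda_1>0$. Let $\mathcal B$ be the family of compact
sets of upper box dimension less than $d_L$; it contains all Lipschitz arcs.
\begin{enumerate}[(i)]
\item $V(U)\in\V_K(U)$ for every $K\in\mathcal B$ and every open set $U$.
\item If there is a weak point attractor, then $S$ is both the minimal weak
 point attractor and the minimal weak attractor for $\mathcal B$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Choose $s<d_L$ larger than the upper box dimension of $K$, and put $k=d-s$.
Given $\eps>0$, choose $R$ such that, with probability at least $1-\eps$, the
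map $f$ is $R$-Lipschitz on $K$ and $f(K)\subset B_R$. Let $G$ be open with
$\HH^k_\infty(G\cap B_R)<\beta\le1$. Cover $G\cap B_R$ by closed balls with
centres $y_i\in B_R$ and radii $r_i>0$ such that $\sum_ir_i^k<\beta$.

The set $K$ has an $r_i$-net of at most $C_1r_i^{-s}$ points. If, on the event
above, $f(K)$ meets the $i$-th ball, then a point of this net is mapped within
$(1+R)r_i$ of $y_i$. The transition density is locally bounded, so for each net
point this has probability at most $C_2r_i^d$. Hence
\[
 \P\bigl(f(K)\cap G\ne\emptyset\bigr)\le\eps+C_1C_2\beta ,
\]
where $C_1$ and $C_2$ do not depend on $G$ or $\beta$. Take $\beta$ small. By
Proposition~\ref{hit} there is then $\delta>0$ such that $h(G)<\delta$ implies
$\P(f(K)\cap G\ne\emptyset)\le2\eps$. Apply this to $G=U_t$ and to the map
$f_{\vartheta_{-t-1}\omega}$, which is independent of $\FF_t$:
\[
 \P\bigl(V(U)\cap\{\varphi(t+1,\vartheta_{-t-1}\omega)K\cap U\ne\emptyset\}\bigr)
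 \le\P\bigl(V(U)\cap\{h(U_t)\ge\delta\}\bigr)+2\eps .
\]
The first term on the right tends to $0$ by Lemma~\ref{avoid}(ii).

(ii) By Lemma~\ref{avoid}(i), $S$ is compact and lies in every weak point
attractor. Let $U^1,U^2,\dots$ enumerate the complements of finite unions of
closed rational balls, and let $\eps>0$. Almost surely there is $i$ such that
$V(U^i)$ occurs and $\R^d\setminus U^i$ lies in the $\eps$-neighbourhood of $S$.
With probability close to one, finitely many indices suffice. So (i) implies
that $S$ weakly attracts every $K\in\mathcal B$.
\end{proof}

\section{Examples}

\begin{ex}\label{euler}
Consider, with $\sigma$ diagonal and invertible,
\begin{equation}\label{bil}
 \dd X=\bigl(Q(X,X)-\eps\Gamma X\bigr)\,\dd t+\sqrt\eps\,\sigma\,\dd W .
\end{equation}
Here $Q$ is bilinear, $x\cdot Q(x,x)=0$, $\operatorname{div}Q(x,x)=0$, and
$\Gamma$ is symmetric and positive definite. We have two systems in mind:
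\begin{itemize}
\item Lorenz~96 with $d\ge7$, where
 $Q_m(x,x)=(x_{m+1}-x_{m-2})x_{m-1}$ with indices modulo $d$, and $\Gamma=I$;
\item the Navier--Stokes equations in vorticity form on a rectangular
 two-dimensional torus, truncated to the Fourier modes
 $0<|k|_\infty\le N$, with $N\ge392$.
\end{itemize}
It is proved in \cite{BBPS} for the first system, and in \cite{BPS} for the
second, that the constant matrices $\partial_kDb$ generate
$\mathfrak{sl}_d(\R)$ and that $\lambda_1/\eps\to\infty$ as $\eps\to0$. (In
\cite{BPS} the algebraic statement is given in complexified form.) In
particular (A3) holds.

It\^o's formula for $|X|^2$ gives an invariant measure with finite second
moment, so (A2) holds. For (A1) and the attractor we use the standard
transformation. Let $z$ be the stationary solution of
$\dd z=-\alpha z\,\dd t+\sqrt\eps\sigma\,\dd W$. Then $y=X-z$ satisfies
\[
 \tfrac{\dd}{\dd t}|y|^2\le(C|z|-c\eps)|y|^2+C_\alpha(1+|z|^3),
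\]
with $c,C>0$ independent of $\alpha$. For large $\alpha$ we have
$C\,\E|z|<c\eps$. This gives (A1) and a compact absorbing set, and hence a
pullback set attractor $A$ \cite{CF94}.

The sum of all exponents is $\lambda_\Sigma=-\eps\operatorname{tr}\Gamma$, and
$\lambda_d\le(\lambda_\Sigma-\lambda_1)/(d-1)$. So $\lambda_d/\eps\to-\infty$,
and $\lambda_1+\dots+\lambda_{d-1}=\lambda_\Sigma-\lambda_d>0$ for small $\eps$.
Theorem~\ref{main} shows that, \emph{for both systems and all sufficiently small
$\eps$, the set attractor is the support of the sample measure and is the only
weak point attractor}. It has Lebesgue measure zero, while
$\dim_HA\ge d-\lambda_\Sigma/\lambda_d\to d$ as $\eps\to0$.
\end{ex}

In the plane the bracket condition need not be checked.

\begin{lemma}\label{plane}
Let $d=2$. Then (A1), (A2) and $\lambda_1>0$ imply (A3).
\end{lemma}

\begin{proof}
The space $\mathfrak n$ is an ideal in the Lie algebra $\mathfrak g$ generated
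by the matrices $Db(x)$. Suppose first that $\mathfrak g$ is not solvable, so
that it contains $\mathfrak{sl}_2(\R)$. Then $\mathfrak n$ either contains
$\mathfrak{sl}_2(\R)$, which gives (A3), or consists of scalar matrices. In the
latter case the symmetry of second derivatives forces $D^2b=0$. Then
$\mathfrak g$ is abelian, a contradiction.

If $\mathfrak g$ is solvable, it has a common complex eigenvector. After a
linear change of coordinates, the matrices $Db(x)$ are all upper triangular or
all conformal. Let $J_n(x)$ be either diagonal entry of $D\varphi(n,\omega)(x)$
in the first case, and its determinant in the second. Let $G$ be the unit
square. A change of variables, along horizontal or vertical lines in the first
case, gives
\[
 \int_GJ_n(x)\,\1\{\varphi(n,\omega)x\in G\}\,\dd x\le1 .
\]
By the Borel--Cantelli lemma, almost every $x\in G$ satisfies $J_n(x)\le n^2$ at
all but finitely many of its return times $n$ to $G$. There are infinitely many
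returns, so the exponential growth rate of $J_n$ is not positive. The Lyapunov
exponents are these rates in the first case, and half the rate in the second.
Hence $\lambda_1\le0$, contrary to the assumption.
\end{proof}

\begin{ex}\label{hopf}
The Hopf normal form
\[
 \dd Z=\bigl((\alpha+i\beta)Z-(a+i\kappa)|Z|^2Z\bigr)\dd t+\sigma\,\dd W,
 \qquad a,\sigma>0,
\]
on $\mathbb C$ satisfies (A1) and (A2) and has a pullback set attractor
\cite{DELR}. For suitable parameters with large shear $\kappa$ one has
$\lambda_1>0$ \cite{CE}. Whenever $\lambda_1>0$, Lemma~\ref{plane} and
Theorem~\ref{main} identify the attractor with $S$.
\end{ex}

\section{Point attractors without set attractors}
We show that neither the condition on the exponents nor (A3) can be omitted from
Theorem~\ref{main}. Let $J$ be the rotation of $\R^2$ by a right angle, let
$\sigma=I$, and put
\[
 b(x)=-x+g(|x|)Jx,\qquad g(0)=0,\quad g'(r)=Kr^3\chi(r/L).
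\]
Here $\chi$ is smooth and non-decreasing, vanishes on $[0,1]$, and equals $1$ on
$[2,\infty)$. The measure $\rho$ is a Gaussian which does not depend on $g$, so
(A2) holds. Chemnitz, Engel and Scheutzow \cite[Section~1.2]{CES} prove that
such an equation satisfies (A1), and that it has no weak set attractor if $K$
exceeds a universal constant. Fix such a $K$.

The top eigenvalue of the symmetric part of $Db(x)$ is $-1+|x|g'(|x|)/2$. Let
$m(x)$ be its maximum over the unit ball about $x$. For large $L$ we have
$\int m\,\dd\rho<0$. As long as a solution $Y$ stays within distance $1$ of a
solution $X$, we have $\frac{\dd}{\dd t}\log|Y-X|\le m(X)$. By the ergodic
theorem, $\lambda_1<0$, and some ball shrinks to a point with positive
probability. For a mixing system this implies that $S$ is finite and is a weak
point attractor \cite[Section~2]{FGS}.

Condition (A3) holds here. Indeed, at points with $|x|>2L$ the matrices $Db(x)$
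have no common real eigenvector, and the $Db(x)$ are not all conformal for one
inner product, since they include $-I+g(|x|)J+g'(|x|)Jxx^{\mathsf T}/|x|$ for
all directions of $x$. So $\mathfrak g$ is not solvable, and the first part of
the proof of Lemma~\ref{plane} applies. Thus (b) does not imply (c) without the
condition on the exponents.

Now slow this equation down by a factor $\eta$, so that its exponents sum to
$-2\eta$. Take its product with an independent chaotic equation from
Example~\ref{hopf}. The resulting SDE on $\R^4$ satisfies (A1) and (A2), and
$\lambda_1+\lambda_2+\lambda_3>0$ for small $\eta$. Its set $S$ is the product
of the two supports and is compact. It does not attract all bounded sets, since
its first factor does not. So (A3) cannot be omitted either.

\begin{rem}
We do not know whether Theorem~\ref{main} holds under (A1)--(A3) when $d\ge3$,
$\lambda_1>0$ and $\lambda_1+\dots+\lambda_{d-1}\le0$. In that range we have
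only Theorem~\ref{small}.
\end{rem}

\section{Dimension of the sample measure}\label{dimension}
Let $\alpha_1(M)\ge\dots\ge\alpha_d(M)$ be the singular values of an invertible
matrix $M$. For $k<s<k+1\le d$, with $k$ an integer, put
$\Phi^s(M):=\alpha_1\cdots\alpha_k\,\alpha_{k+1}^{s-k}$. We use Falconer's
inequality \cite[Lemma~2.2]{falconer}
\begin{equation}\label{falc}
 \int_{B_R}|Mv|^{-s}\,\dd v\le\frac{c(d,s,R)}{\Phi^s(M)} .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{dim}]
We may assume that $s$ is not an integer. By concavity $\gamma(s)>0$. Write
$X_t=\varphi(t,\omega)x$ and $M_{i,j}=D\varphi(j-i,\vartheta_i\omega)(X_i)$. For
an integer $T$ put $\Lambda=\int_0^T\ell(X_t)\,\dd t$.

\emph{Step 1:} There are $T$ and a weight $w(\omega,x)>0$, depending on $\omega$
only through $\omega|_{[0,T]}$, such that
\begin{equation}\label{weight}
 \E\bigl[2^sw\,|M_{0,T}v|^{-s}\bigr]\le1\ \text{ for all $x$ and $|v|=1$},
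 \qquad\int\log w\ \dd(\P\otimes\rho)>0 .
\end{equation}

With $O$ and $\mathcal N$ from Lemma~\ref{density}, let
$E_j=\{X_j\in O,\ \vartheta_j\omega\in\mathcal N\}$ and
\[
 w^j:=\1_{E_j}\,\alpha_d(M_{0,j})^s\,\Phi^s(M_{j+1,T})\quad(0\le j<T),\qquad
 w^T:=\alpha_d(M_{0,T})^s .
\]
Clearly $w^T|M_{0,T}v|^{-s}\le1$. For $j<T$ put
$v'=M_{j,j+1}M_{0,j}v/|M_{0,j}v|$. Then
\[
 w^j|M_{0,T}v|^{-s}\le\1_{E_j}\,\Phi^s(M_{j+1,T})\,|M_{j+1,T}v'|^{-s}.
\]
Condition on the noise up to time $j$. By Lemma~\ref{density} with $x'=x$, the
law of $(X_{j+1},v')$ on $E_j$ has density at most $C$ and is supported in
$B_C\times B_C$. The matrix $M_{j+1,T}$ depends only on $X_{j+1}$ and on the
later noise. Integrating first over $v'$ and using \eqref{falc}, we obtain
$\E[w^j|M_{0,T}v|^{-s}]\le C_1$, with $C_1\ge1$ independent of $j$, $T$, $x$ and
$v$. Therefore
\[
 w:=\frac{\max_{0\le j\le T}w^j}{2^sC_1(T+1)}
\]
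has the first property in \eqref{weight}.

By ergodicity, $\P\otimes\rho$-almost surely some $E_j$ occurs. For every $j$
the multiplicative ergodic theorem gives
$T^{-1}\log\Phi^s(M_{j+1,T})\to\gamma(s)$. Hence
$\liminf_TT^{-1}\log w\ge\gamma(s)$ a.s. Moreover $w^T\ge e^{-s\Lambda}$, and
$\Lambda/T$ converges a.s.\ and in $L^1$. By Fatou's lemma the second property
holds for large $T$. Fix such a $T$.

\emph{Step 2:} For $z\ne0$, the difference
$\bar z=\varphi(T,\omega)(x+z)-\varphi(T,\omega)x$ satisfies
\begin{equation}\label{pair}
 |\bar z|^{-s}\le2^s|M_{0,T}z|^{-s}+q,\qquad q:=2^se^{4s\Lambda}.
\end{equation}

Let $|z|\le r:=e^{-3\Lambda}$. By Gronwall's lemma the two solutions stay within
distance $1$ on $[0,T]$, and
$|\bar z-M_{0,T}z|\le\frac12e^{2\Lambda}|z|^2$. Since
$|M_{0,T}z|\ge e^{-\Lambda}|z|$, it follows that
$|\bar z|\ge\frac12|M_{0,T}z|$.

In particular $|\bar z|\ge\frac12e^{-4\Lambda}$ when $|z|=r$. So the image of
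the open ball of radius $r$ about $x$ contains the open ball of radius
$\frac12e^{-4\Lambda}$ about $X_T$. By injectivity,
$|\bar z|\ge\frac12e^{-4\Lambda}$ whenever $|z|>r$. This proves \eqref{pair}.

\emph{Step 3:} An estimate for two typical solutions.

Let $x$ and $y$ be independent with law $\rho$, and independent of $\omega$. Put
\[
 z_n=\varphi(nT,\omega)y-\varphi(nT,\omega)x,\qquad u_n=|z_n|^{-s}<\infty .
\]
Let $w_i$ and $q_i$ be $w$ and $q$ evaluated at $(\vartheta_{iT}\omega,X_{iT})$,
and let $\xi_i=2^s|z_i|^s|M_{iT,(i+1)T}\,z_i|^{-s}$. By \eqref{pair},
$u_{i+1}\le\xi_iu_i+q_i$, so that
\begin{equation}\label{iter}
 u_n\le u_0\prod_{i=0}^{n-1}\xi_i+\sum_{j=0}^{n-1}q_j\prod_{i=j+1}^{n-1}\xi_i .
\end{equation}
By \eqref{weight}, the conditional expectation of $w_i\xi_i$ given $x$, $y$ and
$\omega|_{[0,iT]}$ is at most $1$. Hence
$\E[\prod_{i=j}^{n-1}w_i\xi_i\mid x,y]\le1$ for all $j\le n$.

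The sequence $(w_i,q_i)$ is stationary and ergodic, and $\log q_0$ is
integrable. Fix $0<\kappa<\E\log w_0$ and $\eps>0$. Apply the ergodic theorem to
the time reversal of the two-sided extension of this sequence. It gives $K\ge1$
such that, for every $n$, the event
\[
 G_n:=\Bigl\{\prod_{i=j}^{n-1}w_i\ge K^{-1}e^{\kappa(n-j)}\ \text{ and }\
 q_j\le Ke^{\kappa(n-j)/2}\ \text{ for }0\le j<n\Bigr\}
\]
has probability at least $1-\eps$. Note that $G_n$ does not depend on $y$. From
\eqref{iter} we get, for every $L>0$,
\[
 \E\bigl[(u_n\wedge L)\1_{G_n}\bigr]
 \le\E\bigl[(Ke^{-\kappa n}u_0)\wedge L\bigr]
 +K^2\sum_{l\ge1}e^{\kappa l/2-\kappa(l-1)} .
\]
The first term tends to $0$ as $n\to\infty$. The second is a finite constant
$C_\eps$ which does not depend on $L$.

\emph{Step 4:} Passage to the limit.

The function $I_L(\nu,x):=\int(|x-y|^{-s}\wedge L)\,\nu(\dd y)$ is jointly
continuous in the probability measure $\nu$ and the point $x$. We have
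$\E[u_n\wedge L\mid\omega,x]=I_L(\varphi(nT,\omega)\rho,X_{nT})$. The pair
$(\varphi(nT,\omega)\rho,X_{nT})$ has law
$\E[\delta_{\mu^{nT}_\omega}\otimes\mu^{nT}_\omega]$, which converges weakly to
$\E[\delta_{\mu_\omega}\otimes\mu_\omega]$. Step~3, Markov's inequality and the
portmanteau theorem give
\[
 \E\,\mu_\omega\{x:I_L(\mu_\omega,x)>R\}\le\eps+C_\eps/R .
\]
Let $L\to\infty$, then $R\to\infty$, and finally $\eps\to0$. This proves the
first assertion. It follows that $S$ carries a non-zero measure of finite
$s$-energy, whence $\dim_HS\ge s$ a.s.
\end{proof}

\begin{thebibliography}{99}
\bibitem{arnold} L.~Arnold, \emph{Random Dynamical Systems}, Springer,
 Berlin 1998

\bibitem{BBPS} J.~Bedrossian, A.~Blumenthal, and S.~Punshon-Smith, A regularity
 method for lower bounds on the Lyapunov exponent for stochastic differential
 equations, \emph{Invent.\ Math.} 227 (2022) 429--516

\bibitem{BPS} J.~Bedrossian and S.~Punshon-Smith, Chaos in stochastic 2d
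 Galerkin-Navier-Stokes, \emph{Comm.\ Math.\ Phys.} 405 (2024),
 arXiv:2106.13748

\bibitem{CSG} M.\,D.~Chekroun, E.~Simonnet, and M.~Ghil, Stochastic climate
 dynamics: random attractors and time-dependent invariant measures,
 \emph{Physica D} 240 (2011) 1685--1700

\bibitem{CE} D.~Chemnitz and M.~Engel, Positive Lyapunov exponent in the Hopf
 normal form with additive noise, \emph{Comm.\ Math.\ Phys.} 402 (2023)
 1807--1843

\bibitem{CES} D.~Chemnitz, M.~Engel, and M.~Scheutzow, Stochastic flows with
 strong shear -- Part I: Strong completeness and set attractors,
 arXiv:2610.06321 (2026)

\bibitem{crauel99} H.~Crauel, Global random attractors are uniquely determined
 by attracting deterministic compact sets, \emph{Ann.\ Mat.\ Pura Appl.} 176
 (1999) 57--72

\bibitem{crauel01} H.~Crauel, Random point attractors versus random set
 attractors, \emph{J.~London Math.\ Soc.} 63 (2001) 413--427

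\bibitem{CF94} H.~Crauel and F.~Flandoli, Attractors for random dynamical
 systems, \emph{Probab.\ Theory Relat.\ Fields} 100 (1994) 365--393

\bibitem{CF98} H.~Crauel and F.~Flandoli, Additive noise destroys a pitchfork
 bifurcation, \emph{J.~Dynam.\ Differential Equations} 10 (1998) 259--274

\bibitem{CS} H.~Crauel and M.~Scheutzow, Minimal random attractors,
 \emph{J.~Differential Equations} 265 (2018) 702--718, arXiv:1712.08692

\bibitem{DELR} T.\,S.~Doan, M.~Engel, J.\,S.\,W.~Lamb, and M.~Rasmussen, Hopf
 bifurcation with additive noise, \emph{Nonlinearity} 31 (2018) 4567--4601

\bibitem{falconer} K.\,J.~Falconer, The Hausdorff dimension of self-affine
 fractals, \emph{Math.\ Proc.\ Cambridge Philos.\ Soc.} 103 (1988) 339--350

\bibitem{FGS} F.~Flandoli, B.~Gess, and M.~Scheutzow, Synchronization by noise,
 \emph{Probab.\ Theory Relat.\ Fields} 168 (2017) 511--556

\bibitem{kahane} J.-P.~Kahane, Sur la dimension des intersections, in
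 \emph{Aspects of Mathematics and its Applications}, North-Holland, Amsterdam
 1986, 419--430

\bibitem{KS} S.\,B.~Kuksin and A.~Shirikyan, On random attractors for mixing
 type systems, \emph{Funct.\ Anal.\ Appl.} 38 (2004) 28--37

\bibitem{LY1} F.~Ledrappier and L.-S.~Young, Entropy formula for random
 transformations, \emph{Probab.\ Theory Relat.\ Fields} 80 (1988) 217--240

\bibitem{LY2} F.~Ledrappier and L.-S.~Young, Dimension formula for random
 transformations, \emph{Comm.\ Math.\ Phys.} 117 (1988) 529--548

\bibitem{lejan} Y.~Le Jan, \'Equilibre statistique pour les produits de
 diff\'eomorphismes al\'eatoires ind\'ependants, \emph{Ann.\ Inst.\
 H.~Poincar\'e Probab.\ Statist.} 23 (1987) 111--120

\bibitem{LZ} Z.~Lian and J.~Zhang, Uniqueness of SRB measures for stochastic
 differential equations, arXiv:2611.01725 (2026)

\bibitem{mattila} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean
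 Spaces}, Cambridge University Press, Cambridge 1995

\bibitem{scheutzow02} M.~Scheutzow, Comparison of various concepts of a random
 attractor: a case study, \emph{Arch.\ Math.} 78 (2002) 233--240

\bibitem{SW} M.~Scheutzow and M.~Wilke Berenguer, Random
 Delta-Hausdorff-attractors, \emph{Discrete Contin.\ Dyn.\ Syst.\ Ser.~B} 23
 (2018) 1199--1217
\end{thebibliography}
\end{document}
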